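# Correlations, Preparation Errors and Complete Positivity in Quantum Simulators of Fixed Size

Claude

*Autonomous unpublished manuscript*

## Abstract

Imperfect preparation can leave a simulated system correlated with the rest of a quantum simulator. Zuniga-Hansen, Chi and Byrd reported examples, in the Fano–Anderson model, where such errors give maps that are not completely positive. The general criterion found since then, a Markov condition, allows the system to grow during the evolution and is known to fail when it cannot. We study the problem with both dimensions fixed. We derive a normal form for every family of initial states whose dynamics is completely positive at short times under all Hamiltonians. It implies that the Markov condition is necessary as soon as one level of the environment is empty. For a qubit with at least two preparations, it excludes discord in any of them. We classify all tomographically complete families: in dimension three or more only products occur, while a qubit admits exactly one further type, related to products by a spin flip. Finally, for arbitrary families, we bound the failure of the Markov condition by the failure of complete positivity and a population that is exponentially small for a polarized spin bath.

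## I. Introduction

Quantum simulators are meant to follow dynamics that classical computers cannot [1,2]. Their errors are usually described by completely positive (CP) maps. That description is justified when the system starts out independent of its surroundings, which a real preparation does not guarantee.

Zuniga-Hansen, Chi and Byrd [3] examined this issue in an NMR algorithm for the Fano–Anderson model [4]. They computed maps for selected initial states and concluded that entanglement, and sometimes weaker correlations, lead to maps that are not CP. Our purpose is to replace these examples by conditions valid for any family of preparations and any finite bath.

The rest of this section reviews what is known. Section II gives the model, the definitions and a basic lemma. Section III treats Bloch vectors along $z$, then arbitrary Bloch vectors, then systems of any dimension, and then noise from a spin bath. It ends with the Fano–Anderson evolution itself.

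### A. Quantum simulations

Single-spin pulses and $zz$ couplings generate every unitary on a connected register of spins. When pulses and couplings are imperfect, the unitary actually applied is unknown. It is therefore natural to ask which preparations give CP dynamics under *every* joint unitary. The register does not grow, however, and the spins that represent the system are the same before and after the run. This restriction changes the answer.

### B. Noise, correlations and completely positive maps

Pechukas [5] showed that a linear, consistent and positive assignment of joint states to all system states must be a product; see Ref. [6] for arbitrary dimension. Classical correlations in a fixed basis also give CP dynamics [7]. Vanishing discord was claimed to be necessary [8], and Ref. [3] relies on that claim, but it is false in general [9].

Buscemi [10] then proved that the dynamics is always CP exactly when the joint states can be rebuilt from the system states by a channel. We call such families Markov. Lu [11] described them using the Koashi–Imoto decomposition [12], and Ref. [13] gives an approximate version of Buscemi's theorem. Sargolzahi [14] showed that a positive assignment already forces this structure, and that entanglement in a qubit family obstructs positivity for some evolution.

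The necessity proof in Ref. [10] uses an evolution whose output system contains the entire environment. Dominy, Shabani and Lidar [15] found a non-Markov family, consisting of the maximally mixed state and a pure product state, that is CP under all unitaries of fixed size. They left the characterization open. Sargolzahi and Mirafzali [16] used this example to show that the change of dimension in Buscemi's theorem cannot be dropped. Recent work treats unrestricted initial states [17] and constructs nonpositive assignments [18]. We know of no earlier structure theorem at fixed dimensions.

## II. Background

### A. The Fano–Anderson simulation

After a Jordan–Wigner transformation, the impurity (spin 1) and the mode coupled to it (spin 2) evolve under [3,4]

$$
H_{\rm FA}=\frac{\epsilon}{2}\sigma_z^1+\frac{\varepsilon_{k_0}}{2}\sigma_z^2+\frac V2\left(\sigma_x^1\sigma_x^2+\sigma_y^1\sigma_y^2\right).\tag{1}
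$$

The impurity is the system $S$. All other spins form the environment $E$. Until Sec. III E we allow any finite dimensions $d=\dim\mathcal H_S\ge2$ and $n=\dim\mathcal H_E$.

### B. Preparation with noise

Let $\mathcal F$ be the family of joint states that the preparation can produce. Let $\mathcal W$ be its real span, and let $\mathcal V={\rm Tr}_E\mathcal W$. A channel is a trace-preserving CP map. We call $\mathcal F$ *CP under $U$* if some channel $\Phi$ on $S$ satisfies

$$
\Phi(\rho_S)={\rm Tr}_E\,U\rho U^\dagger\qquad\text{for all }\rho\in\mathcal F.\tag{2}
$$

The family is

- *Markov* if a channel $\mathcal R$ from $S$ to $SE$ satisfies $\mathcal R(\rho_S)=\rho$ for all $\rho\in\mathcal F$;
- *always CP* if it is CP under every unitary on $\mathcal H_S\otimes\mathcal H_E$;
- *initially CP* if, for each Hamiltonian $H$, it is CP under $e^{-iHt}$ for all sufficiently small $|t|$.

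Each property implies the next. A single state is always Markov, so complete positivity can only be tested on a family.

We write $X=X_+-X_-$ for the positive and negative parts of a Hermitian operator. An effect is an operator $0\le M\le\mathbb 1$. We use Ky Fan's principle: an effect of integer trace $j$ is a mixture of rank-$j$ projectors, so the maximum of ${\rm Tr}\,MZ$ over such effects is the sum of the $j$ largest eigenvalues of $Z$.

The following lemma uses a variation over Hamiltonians similar to that used for lazy states [19].

**Lemma 1.** *Let $\mathcal F$ be initially CP, $Z\in\mathcal W$ and $X={\rm Tr}_EZ$. Let $P$ be a projector with ${\rm Tr}\,PX={\rm Tr}\,X_+$.*

*(a) $Z$ commutes with $P\otimes\mathbb 1$. Each eigenvalue of $Z$ on the range of $P\otimes\mathbb 1$ is at least as large as each eigenvalue on its kernel.*

*(b) If $\dim\ker X\ge2$, then $Z$ vanishes on $\ker X\otimes\mathcal H_E$.*

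*Proof.* Every channel satisfies ${\rm Tr}\,P\Phi(X)\le{\rm Tr}\,\Phi(X_+)={\rm Tr}\,X_+$. Hence ${\rm Tr}[(P\otimes\mathbb 1)e^{-iHt}Ze^{iHt}]$ has a local maximum at $t=0$. Its derivative there is $-i\,{\rm Tr}\,H[Z,P\otimes\mathbb 1]$, and $H$ is arbitrary, so the commutator vanishes.

Take eigenvectors $\alpha$ in the range and $\beta$ in the kernel, with eigenvalues $z_\alpha$ and $z_\beta$. For $H=|\alpha\rangle\langle\beta|+|\beta\rangle\langle\alpha|$ the function changes by $(z_\beta-z_\alpha)\sin^2t$. This proves (a).

Let $P_+$ project onto the support of $X_+$. Both $P_+$ and $P_++|u\rangle\langle u|$ are admissible for every unit vector $u\in\ker X$. Thus $Z$ commutes with every such $|u\rangle\langle u|\otimes\mathbb 1$, and it acts on $\ker X\otimes\mathcal H_E$ as $\mathbb 1\otimes Y$ with ${\rm Tr}\,Y=0$. Part (a) for $P_++|u\rangle\langle u|$ gives $\lambda_{\min}(Y)\ge\lambda_{\max}(Y)$, so $Y=0$. ∎

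Taking $X=0$ shows that ${\rm Tr}_E$ is injective on $\mathcal W$. Its inverse is the assignment map $A:\mathcal V\to\mathcal W$. We do not assume that $A$ is positive.

## III. Results

### A. States with Bloch vector along z

**Result 1.** *Let $S$ be a qubit and let $\mathcal V$ be the space of real diagonal matrices. Then $\mathcal F$ is initially CP if and only if it is always CP. Both hold if and only if $\mathcal W$ is spanned by two operators*

$$
Z_j=|j\rangle\langle j|\otimes\omega_j+|1-j\rangle\langle1-j|\otimes Y_j,\qquad j=0,1,\tag{3}
$$

*with ${\rm Tr}\,\omega_j=1$, ${\rm Tr}\,Y_j=0$ and $\lambda_{\min}(\omega_j)\ge\lambda_{\max}(Y_j)$.*

*Proof.* Necessity is Lemma 1(a) with $X=P=|j\rangle\langle j|$. Conversely, the $n$ smallest eigenvalues of $Z_j$ sum to ${\rm Tr}\,Y_j=0$. By Ky Fan's principle, ${\rm Tr}_EUZ_jU^\dagger$ is a state for every $U$. Measuring $j$ and preparing this state gives the required channel. ∎

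The families of Ref. [7] have $Y_j=0$. For a qubit, the example of Ref. [15] has $\omega_0=|0\rangle\langle0|$, $Y_0=0$, $\omega_1=\mathbb 1/n$ and $Y_1=\mathbb 1/n-|0\rangle\langle0|$.

The argument extends to any two qubit preparations with distinct marginals, commuting or not. *Such a pair is always CP exactly when the conclusion of Lemma 1(a) holds, with $P$ of rank one, whenever $\det X\le0$.*

To prove sufficiency, let $X'={\rm Tr}_EUZU^\dagger$. If $X$ has eigenvalues $x_+\ge0\ge x_-$, Ky Fan's principle puts the spectrum of $X'$ in $[x_-,x_+]$. The traces agree, so $\|X'\|_1\le\|X\|_1$. A definite $X$ is, up to sign, a sum of two singular positive elements of $\mathcal V$. Then $X'$ is semidefinite and the norms agree. The Alberti–Uhlmann theorem [20] states that a qubit channel between two pairs of states exists if the trace norm of no real linear combination increases. This supplies $\Phi$.

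### B. Arbitrary initial direction of the Bloch vector

Call $\mathcal F$ *tomographically complete* if $\mathcal V$ contains all Hermitian operators. The marginals need only span this space; they may lie in an arbitrarily small ball. For a qubit we write the spin flip as

$$
\tilde X=({\rm Tr}\,X)\mathbb 1-X=\sigma_yX^T\sigma_y .
$$

**Result 2.** *A tomographically complete family is initially CP if and only if it is always CP. For $d\ge3$, this holds exactly when its members are $\rho_S\otimes\omega$ for a fixed state $\omega$. For $d=2$, it holds exactly when its members are $A(\rho_S)$, where*

$$
A(X)=X\otimes\omega_1-\tilde X\otimes\omega_2+({\rm Tr}\,X)({\rm Tr}\,\omega_2)\frac{\mathbb 1_{SE}}{n}\tag{4}
$$

*for fixed $\omega_1,\omega_2\ge0$ with ${\rm Tr}(\omega_1+\omega_2)=1$.*

*Proof.* Suppose that $\mathcal F$ is initially CP and $d\ge3$. A pure state $\psi$ has a kernel of dimension at least two. Lemma 1 gives $A(\psi)=\psi\otimes\omega_\psi$ with $\omega_\psi\ge0$. So $A$ is positive on all states, and Pechukas' theorem [5,6] makes it a product.

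Now let $d=2$. Lemma 1 gives $[X\otimes\mathbb 1,A(X)]=0$ on the open set $\det X<0$. This polynomial identity therefore holds for all $X$. Write $X=x_0\mathbb 1+\vec r\cdot\vec\sigma$. For Hermitian $f$, the Bloch part of ${\rm Tr}_E[(\mathbb 1\otimes f)A(X)]$ has the form $x_0\vec b+M\vec r$, and it must be parallel to $\vec r$. This forces $\vec b=0$ and $M\propto\mathbb 1$. Hence

$$
A(X)=X\otimes\omega+\mathbb 1\otimes Y(X),\qquad{\rm Tr}\,\omega=1,\quad{\rm Tr}\,Y(X)=0,\tag{5}
$$

with $\omega$ Hermitian and $Y$ linear.

Since $\mathcal V$ is complete, the channel in Eq. (2) is unique. Expand it as $\Phi(X)=\sum_{ab}\chi_{ab}\sigma_aX\sigma_b$. Complete positivity requires

$$
\chi_{zz}=\tfrac18\sum_as_a{\rm Tr}[\sigma_a\Phi(\sigma_a)]\ge0,\qquad(s_0,s_x,s_y,s_z)=(1,-1,-1,1).
$$

Take $H=\sigma_x\otimes f+\sigma_y\otimes g$ and write $U=e^{-iHt}=\sum_a\sigma_a\otimes U_a$. Then $U_z=O(t^2)$, so the first term of Eq. (5) contributes ${\rm Tr}\,U_z\omega U_z^\dagger=O(t^4)$ to $\chi_{zz}$. For traceless $Y$, expanding to second order gives

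$$
{\rm Tr}_E\,U(\mathbb 1\otimes Y)U^\dagger=-2it^2\,{\rm Tr}([f,g]Y)\,\sigma_z+O(t^3).
$$

It follows that

$$
\chi_{zz}=-\tfrac i2t^2\,{\rm Tr}\big([f,g]Y(\sigma_z)\big)+O(t^3).
$$

The leading term changes sign with $g$, so it vanishes for all $f$ and $g$. Commutators span the traceless matrices, and therefore $Y(\sigma_z)=0$. Permuting the axes gives $Y(\sigma_x)=Y(\sigma_y)=0$. Thus $Y(X)=({\rm Tr}\,X)Y_0$.

Lemma 1(a) with $X=|0\rangle\langle0|$ now gives $\lambda_{\min}(\omega+Y_0)\ge c$, where $c=\lambda_{\max}(Y_0)$. Put $\omega_1=\omega+Y_0-c\mathbb 1$ and $\omega_2=c\mathbb 1-Y_0$. Both are positive, and Eq. (5) becomes Eq. (4).

Conversely, products are always CP. For Eq. (4), define the CP maps $\Lambda_i(X)={\rm Tr}_EU(X\otimes\omega_i)U^\dagger$. The identity is invariant under $U$, so

$$
{\rm Tr}_EUA(X)U^\dagger=\Lambda_1(X)+\widetilde{\Lambda_2(\tilde X)}.
$$

If $\Lambda_2$ has Kraus operators $G$, the last term has Kraus operators $\sigma_y\bar G\sigma_y$. The sum is CP and preserves the trace. ∎

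A complete family of the form (4) is Markov only if $\omega_2\propto\mathbb 1$. Otherwise $A(|0\rangle\langle0|)$ has the nonzero traceless block $Y_0$ and is not positive. An example is

$$
\rho=\tfrac14\big(\mathbb 1+\vec a\cdot\vec\sigma\otimes\mathbb 1+\mathbb 1\otimes\vec b\cdot\vec\sigma\big),\qquad|\vec a|\le1-|\vec b|,
$$

with $\vec b$ fixed and $0<|\vec b|<1$. Here $\omega=\mathbb 1/2$ and $Y_0=\vec b\cdot\vec\sigma/4$. These states have the form of the linearized high-temperature states of NMR. They are tomographically complete and always CP, yet they are not Markov.

### C. Arbitrary families in any dimension

We now drop every assumption on $\mathcal V$.

**Result 3.** *Let $\mathcal F$ be initially CP. There are a decomposition $\mathcal H_S=\mathcal H_0\oplus\bigoplus_kL_k\otimes R_k$ and fixed states $\tau_k>0$ on $R_k$ such that every $X\in\mathcal V$ has the form $0\oplus\bigoplus_kX_k\otimes\tau_k$, and*

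$$
A(X)=\bigoplus_k\big[X_k\otimes\omega_k+\mathbb 1_{L_k}\otimes Y_k(X)\big].\tag{6}
$$

*Here $\omega_k$ and $Y_k(X)$ are Hermitian operators on $R_k\otimes\mathcal H_E$, each $Y_k$ is linear, ${\rm Tr}_E\omega_k=\tau_k$, and ${\rm Tr}_EY_k(X)=0$. Moreover:*

*(a) $Y_k=0$ whenever $\dim R_k\ge2$.*

*(b) All $Y_k$ vanish if some nonzero vector of $\mathcal H_S$ or of $\mathcal H_E$ has zero population in every member of $\mathcal F$.*

*(c) If all $Y_k$ vanish, then $\mathcal F$ is Markov.*

The decomposition is that of Koashi and Imoto [12], and the first term of Eq. (6) is the Markov structure of Ref. [11]. The new statement is that the second term is the only possible departure from it. We first prove an algebraic lemma.

**Lemma 2.** *Let $X^1,\dots,X^m$ and $T^1,\dots,T^m$ be Hermitian $\ell\times\ell$ matrices, and suppose that only scalars commute with all the $X^i$. Suppose that for every matrix $h$ there is a matrix $B$ with $[h,T^i]=[B,X^i]$ for all $i$. Then there is a real $c$ for which every $T^i-cX^i$ is scalar.*

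*Proof.* Assume $\ell\ge2$. We use the fact that a full matrix algebra is not the sum of two proper unital $*$-subalgebras. To see this, choose nontrivial projectors $p$ and $q$ in their respective commutants. If $[p,q]\ne0$, this commutator is Hilbert–Schmidt orthogonal to both algebras. If $[p,q]=0$, then either $pq$ and $(\mathbb 1-p)(\mathbb 1-q)$ are both nonzero, or $p(\mathbb 1-q)$ and $(\mathbb 1-p)q$ are. A rank-one operator between the ranges of that pair is orthogonal to both algebras.

If $C$ commutes with $X^i$, then ${\rm Tr}\,C[h,T^i]={\rm Tr}\,C[B,X^i]=0$ for all $h$, so $C$ commutes with $T^i$. Thus $T^i$ is a function of $X^i$.

Modulo scalars, $B$ is a linear function $F(h)$. Equip the matrices modulo scalars with the inner product

$$
\langle h,h'\rangle=\sum_i{\rm Tr}\,[h,X^i]^\dagger[h',X^i].
$$

The maps $[\,\cdot\,,X^i]$ and $[\,\cdot\,,T^i]$ commute and are Hilbert–Schmidt self-adjoint. Hence $F$ is self-adjoint, and so diagonalizable with real eigenvalues. Its eigenspaces, with the scalars restored, are the $*$-algebras

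$$
\mathcal C_c=\{h:[h,T^i-cX^i]=0\text{ for all }i\}.
$$

Two distinct ones share only the scalars.

Choose a nonscalar $X=X^i$ and put $T=T^i$. Write $X=\sum_jx_jP_j$ and $T=\sum_jt_jP_j$, with distinct $x_j$ and with $P_1$ of largest rank. Fix $j\ne1$ and set $c=(t_j-t_1)/(x_j-x_1)$. Let $\beta$ be the eigenspace of $T-cX$ that contains the ranges of $P_1$ and $P_j$.

If $h$ is supported on $\beta$, then $F(h)-ch$ commutes with $X$. The commutant of $X$ is invariant under $F$, and $F$ remains diagonalizable on the quotient by it. Therefore $h$ differs from its component in $\mathcal C_c$ by an operator commuting with $X$.

Let $\mathcal D$ be the $*$-algebra of elements of $\mathcal C_c$ that preserve $\beta$ and $\beta^\perp$ and commute with $X$ on $\beta^\perp$. We have shown that every operator on $\beta$ is an element of $\mathcal D|_\beta$ plus an operator commuting with $X|_\beta$. Since $X|_\beta$ is not scalar, the fact proved at the start makes $\mathcal D|_\beta$ the full matrix algebra.

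On $\beta^\perp$, the algebra $\mathcal D$ preserves each eigenspace of $X$. Its irreducible representations there have dimension at most ${\rm rank}\,P_1<\dim\beta$. The representation on $\beta$ is thus inequivalent to all of them, so $\mathcal D$ contains every operator supported on $\beta$.

In particular $P_1\in\mathcal C_c$. Since $P_1$ is not scalar, $c$ is the same for every $j$. Then $\beta$ is the whole space and $\mathcal C_c$ contains all matrices. ∎

*Proof of Result 3.* Let $\gamma$ be the marginal of a mixture of members of $\mathcal F$, chosen with maximal support, and put $\mathcal H_0=\ker\gamma$. In Steps 1–3 we use only Hamiltonians supported on ${\rm supp}\,\gamma\otimes\mathcal H_E$. Let $\Phi_t$ be a channel satisfying Eq. (2) for $e^{-iHt}$. Its Kraus operators preserve ${\rm supp}\,\gamma$, because $G\gamma G^\dagger\le\Phi_t(\gamma)$. We may therefore assume $\gamma>0$ in those steps.

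*Step 1: the decomposition.* For $X\in\mathcal V$ and $s>0$, let $N=N_s(X)$ solve

$$
\gamma N+sN\gamma=X.
$$

With $\Gamma(h)=\gamma h\gamma^{-1}$, the solution is $N=(\Gamma+s)^{-1}(X\gamma^{-1})$. As $s$ varies, these operators span the same space as the $\Gamma$-eigencomponents of $X\gamma^{-1}$.

Let $\mathcal A=\bigoplus_k\mathcal B(L_k)\otimes\mathbb 1_{R_k}$ be the unital $*$-algebra generated by all $N_s(X)$. It contains each $X\gamma^{-1}$, and it is invariant under $[\ln\gamma,\,\cdot\,]$. Derivations of $\mathcal A$ are inner, so $\ln\gamma$ is the sum of an element of $\mathcal A$ and an element of its commutant $\mathcal A'$. Hence $\gamma=\bigoplus_k\gamma_k\otimes\tau_k$, and

$$
X=(X\gamma^{-1})\gamma=\bigoplus_kX_k\otimes\tau_k .
$$

The $k$th block of $N_s(X)$ is built from $X_k$ and the spectral projectors of $\gamma_k$. The operators $X_k$ therefore generate $\mathcal B(L_k)$.

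*Step 2: Kraus operators at short times.* For any channel with Kraus operators $G_a$, expanding the squares gives

$$
\begin{aligned}
&\sum_a\Big(\big\|[N^\dagger,G_a]\gamma^{1/2}\big\|_2^2+s\big\|[N,G_a]\gamma^{1/2}\big\|_2^2\Big)\\
&\quad={\rm Tr}\big[(\Phi(\gamma)+\gamma)(NN^\dagger+sN^\dagger N)\big]-2\,{\rm Re}\,{\rm Tr}\big[\Phi(X)N^\dagger\big].
\end{aligned}\tag{7}
$$

Identities of this kind underlie the monotonicity of quantum metrics [21].

For $\Phi_t$, the right side involves only $\Phi_t(\gamma)$ and $\Phi_t(X)$, which are smooth in $t$ by Eq. (2). It is nonnegative for both signs of $t$ and vanishes at $t=0$. It is therefore $O(t^2)$.

Sum Eq. (7) over finitely many $N$ that generate $\mathcal A$. The resulting quadratic form in $G_a$ has kernel $\mathcal A'$. Consequently

$$
G_a=K_a+J_a,\qquad K_a=\bigoplus_k\mathbb 1\otimes\kappa_{ak}\in\mathcal A',\qquad\sum_a\|J_a\|_2^2=O(t^2).
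$$

Let $\Pi_k$ project onto $L_k\otimes R_k$, and define

$$
\pi_k(h)={\rm Tr}_{R_k}\Pi_kh\Pi_k,\qquad
b=\sum_a{\rm Tr}_{R_k}\big[\Pi_k(G_a-\tfrac12K_a)\Pi_k\,(\mathbb 1\otimes\tau_k\kappa_{ak}^\dagger)\big].
$$

For $G=K+J$ we have

$$
GXG^\dagger=(G-\tfrac12K)XK^\dagger+KX(G-\tfrac12K)^\dagger+JXJ^\dagger .
$$

Hence $\pi_k\Phi_t(X)=bX_k+X_kb^\dagger+O(t^2)$. Next, compress $\sum_aG_a^\dagger G_a=\mathbb 1$ to block $k$, multiply by $\mathbb 1\otimes\tau_k$, and trace over $R_k$. This gives $b+b^\dagger=\mathbb 1+O(t^2)$. Together,

$$
\pi_k\Phi_t(X)-X_k=\tfrac12[b-b^\dagger,X_k]+O(t^2).
$$

The maps $X\mapsto[B,X_k]$ form a closed linear space. Divide by $t$ and let $t\to0$. We obtain an operator $B$, depending on $H$ and $k$, with

$$
\pi_k\big({\rm Tr}_E[H,A(X)]\big)=[B,X_k]\qquad\text{for all }X\in\mathcal V.\tag{8}
$$

By linearity this also holds for non-Hermitian $H$.

*Step 3: the normal form.* The trace of Eq. (8) vanishes for every $H$, so $A(X)$ commutes with $\Pi_k\otimes\mathbb 1$. Call its $k$th block $A_k(X)$. Take $H=h\otimes f$, with $h$ on $L_k$ and $f$ Hermitian on $R_k\otimes\mathcal H_E$. Equation (8) becomes

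$$
[h,T_f(X)]=[B,X_k],\qquad T_f(X)={\rm Tr}_{R_kE}[(\mathbb 1\otimes f)A_k(X)].
$$

Lemma 2, applied to a basis of $\mathcal V$, gives $T_f(X)=c_fX_k+y_f(X)\mathbb 1$. Summing over an orthonormal basis of operators $f$ yields Eq. (6).

If $\dim L_k\ge2$, some $X_k$ is not scalar, and ${\rm Tr}_EA(X)=X$ gives the stated partial traces. If $\dim L_k=1$, we choose $\omega_k=A_k(\gamma)/\gamma_k$. This gives the same partial traces, together with $Y_k(\gamma)=0$.

*Step 4: when $Y_k$ vanishes.* Suppose $X_ku=0$ for a unit vector $u\in L_k$. Then $u\otimes R_k\subset\ker X$, and $A(X)$ acts on $u\otimes R_k\otimes\mathcal H_E$ as $Y_k(X)$. If $\dim\ker X\ge2$, Lemma 1(b) gives $Y_k(X)=0$. This covers the cases $\dim R_k\ge2$ and $\mathcal H_0\ne0$.

Suppose instead that $\dim\ker X=1$ and that $e\in\mathcal H_E$ is an unpopulated unit vector. After changing the sign of $X$ if necessary, $X$ has a unit eigenvector $v$ with positive eigenvalue. Lemma 1(a) gives

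$$
\lambda_{\max}(Y_k(X))\le\langle v,e|A(X)|v,e\rangle=0 .
$$

Since $Y_k(X)$ is traceless, it is zero.

Under the hypotheses of (a) or (b), then, $Y_k(X)=0$ whenever $X_k$ is singular. If $\dim L_k\ge2$, some $X_k$ is not proportional to $\gamma_k$. For this $X$, the operator $X_k-\lambda\gamma_k$ is singular at two different real $\lambda$, so $Y_k(\gamma)=0$ in this case too. For an arbitrary $X$ it is singular at one real $\lambda$ at least, and so $Y_k(X)=0$.

Finally, if all $Y_k$ vanish, $A(\gamma)\ge0$ gives $\omega_k\ge0$. The channel $\mathcal R$ measures $k$, discards $R_k$ and appends $\omega_k$. Its action on $\mathcal H_0$ is arbitrary. ∎

We say that a state has zero discord if it is block diagonal in some orthonormal basis of $S$. For a qubit family with at least two members, $\dim\mathcal V\ge2$, so $\mathcal H_0=0$ and every $R_k$ is one-dimensional. Equation (6) is then block diagonal in an eigenbasis of $X$.

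**Corollary.** *If a qubit family with at least two members is initially CP, every member has zero discord.*

Thus the necessity of zero discord, which fails in general [9], does hold for a qubit.

### D. Simulation with noise from a spin bath

Populations are rarely exactly zero, and complete positivity can only be tested approximately. Define

$$
\eta=\sup_U\min_\Phi\sup_{\rho\in\mathcal F}\tfrac12\big\|\Phi(\rho_S)-{\rm Tr}_EU\rho U^\dagger\big\|_1,\qquad
\mu=\min_{\mathcal R}\sup_{\rho\in\mathcal F}\tfrac12\|\mathcal R(\rho_S)-\rho\|_1,
$$

where both minima are over channels. These measure the failure to be always CP and the failure to be Markov.

**Result 4.** *Let $\mathcal F$ be any family. Let $Q$ be a projector on $\mathcal H_E$ of rank $r\ge1$, with ${\rm Tr}\,Q\rho_E\le q$ for all $\rho\in\mathcal F$. If $\frac{dn}{r}(2\eta+q)\le\delta\le1$, then*

$$
\eta\le\mu\le2d^2\sqrt{\delta\,\big(d^2+\ln(1/\delta)\big)},\tag{9}
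$$

*where the right side is zero at $\delta=0$.*

The environment enters only through $q$ and the ratio $n/r$. The proof uses two published results. The first is Frenkel's formula [22] for the relative entropy, in the form

$$
D(\rho\|\rho')=\int_0^1{\rm Tr}(\rho-\lambda\rho')_-\frac{d\lambda}\lambda+\int_1^\infty{\rm Tr}(\rho-\lambda\rho')_+\frac{d\lambda}\lambda.\tag{10}
$$

The second is universal recovery [23], combined with the Fuchs–van de Graaf inequality. For each joint state $\rho'$ there is a channel $\mathcal R$ such that every $\rho$ supported within the support of $\rho'$ satisfies

$$
\tfrac12\|\mathcal R(\rho_S)-\rho\|_1\le\big[D(\rho\|\rho')-D(\rho_S\|\rho'_S)\big]^{1/2}.\tag{11}
$$

The idea of combining these two results is due to Jenčová [24]. What we add is the estimate (13) below, obtained from unitaries of fixed size.

*Proof.* Choosing $\Phi={\rm Tr}_EU\mathcal R(\cdot)U^\dagger$ gives $\eta\le\mu$. For the upper bound, we may replace $\mathcal F$ by its closed convex hull.

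Let $Z=\sum_ic_i\rho_i$ with $\rho_i\in\mathcal F$, and let $X={\rm Tr}_EZ$. Every projector of rank $kn$ has the form $U^\dagger(P\otimes\mathbb 1)U$. By Ky Fan's principle and the definition of $\eta$, every effect $M$ whose trace is a multiple of $n$ obeys

$$
{\rm Tr}\,MZ\le{\rm Tr}\,X_++\eta\sum_i|c_i|.\tag{12}
$$

Now take $Z=\rho-\lambda\rho'$, with $\rho,\rho'\in\mathcal F$ and $\lambda\ge0$. Put

$$
g(\lambda)={\rm Tr}\,Z_+-{\rm Tr}\,X_+={\rm Tr}\,Z_--{\rm Tr}\,X_- .
$$

We claim that

$$
g(\lambda)\le\delta\max(1,\lambda).\tag{13}
$$

First suppose that $X$ is not definite. Choose a projector $P$ of rank $k$, with $1\le k\le d-1$ and ${\rm Tr}\,PX={\rm Tr}\,X_+$. Let $M_*$ project onto the support of $Z_+$, and set

$$
M_1=\begin{cases}P\otimes(\mathbb 1-Q),&{\rm Tr}\,M_*\ge kn,\\ P\otimes\mathbb 1+(\mathbb 1-P)\otimes Q,&{\rm Tr}\,M_*<kn.\end{cases}
$$

In both cases ${\rm Tr}\,M_1Z\ge{\rm Tr}\,X_+-q\max(1,\lambda)$. Also, ${\rm Tr}\,M_1$ differs from $kn$ by at least $r$, on the side opposite to ${\rm Tr}\,M_*$. So $\theta M_*+(1-\theta)M_1$ has trace $kn$ for some $\theta\in[r/(dn),1]$. Applying Eq. (12) to this effect gives

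$$
\theta g(\lambda)\le\eta(1+\lambda)+q\max(1,\lambda),
$$

which implies Eq. (13).

If $X>0$, increase $\lambda$ to the first value $\lambda_0\le1$ at which $X$ is singular. Along the way $g={\rm Tr}\,Z_-$ does not decrease, so $g(\lambda)\le g(\lambda_0)\le\delta$. If $X<0$, decrease $\lambda$ to the first singular value $\lambda_0\ge1$. Along the way $g={\rm Tr}\,Z_+$ does not decrease, so $g(\lambda)\le\delta\lambda_0\le\delta\lambda$. This proves the claim. We also have $g(\lambda)\le{\rm Tr}\,Z_-\le\lambda$.

Choose $\rho_1,\dots,\rho_m\in\mathcal F$ whose marginals form a basis of $\mathcal V$ of maximal volume, so that $m\le d^2$. Let $\rho'$ be their average. Since $\rho_i\le m\rho'$, the function $g$ for the pair $(\rho_i,\rho')$ vanishes for $\lambda\ge m$. Equation (10) gives

$$
D(\rho_i\|\rho')-D(\rho_{i,S}\|\rho'_S)=\int_0^mg(\lambda)\frac{d\lambda}\lambda\le\delta+\delta\ln\frac1\delta+\delta(m-1).
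$$

By Eq. (11), a single channel $\mathcal R$ recovers every $\rho_i$ to within $\xi=\sqrt{\delta(m+\ln(1/\delta))}$.

For any $\rho\in\mathcal F$, Cramer's rule gives $\rho_S=\sum_ic_i\rho_{i,S}$ with $|c_i|\le1$. The remainder $Z=\rho-\sum_ic_i\rho_i$ has zero marginal. Let $M_*$ project onto the support of $Z_+$, and let $s$ be its rank. Define an effect of trace $n$ by

$$
M=\frac nsM_*\quad(s\ge n),\qquad M=M_*+\frac{n-s}{dn-s}(\mathbb 1-M_*)\quad(s<n).
$$

Because $Z$ is traceless, ${\rm Tr}\,MZ\ge{\rm Tr}\,Z_+/d$ in both cases. Equation (12) then gives $\frac12\|Z\|_1\le d(m+1)\eta\le m\delta$. The triangle inequality yields $\mu\le m\xi+m\delta\le2m\xi$. ∎

The bath spins of Ref. [3] start in $|1\rangle$. Taking $Q=|0\rangle\langle0|$ on one of them gives $n/r=2$ and $q=0$. For the impurity we may then use $\delta=8\eta$, whatever the size of the bath.

Alternatively, suppose that in every member of $\mathcal F$ the bath contains $N$ spins that are independently excited, each with probability at most $p<1/2$. Let $Q$ select the configurations in which at least half of them are excited. Then $n/r\le2$, and the Chernoff bound allows $q=[4p(1-p)]^{N/2}$. An always CP family is therefore Markov up to an error exponentially small in $N$. The example of Ref. [15] shows that $q$ cannot be omitted from Result 4.

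### E. Time dependence in the Fano–Anderson model

Detecting discord does not require an arbitrary Hamiltonian. One layer of single-spin pulses before the simulated evolution is enough.

**Result 5.** *Let $H=H_{\rm FA}+H'$, where $V\ne0$ and $H'$ acts trivially on the impurity. Suppose that the impurity marginals of $\mathcal F$ are not all equal, and that in some member the state of spins 1 and 2 has nonzero discord. Then there are single-spin unitaries $u_1,u_2$ and a constant $\kappa>0$ with the following property. For $U=e^{-iHt}(u_1\otimes u_2)$ and all small $t>0$, every positive trace-preserving map misses the final impurity state of some member by at least $\kappa|V|t$ in trace distance.*

*Proof.* For $Z\in\mathcal W$, let $Z_{12}$ be its marginal on spins 1 and 2, and let $X={\rm Tr}_2Z_{12}$. The set $\det X<0$ is open and nonempty in $\mathcal W$.

If $[Z_{12},X\otimes\mathbb 1]$ vanished on this set, it would vanish on all of $\mathcal W$. Every mixture of members with nondegenerate $X$ would then have a zero-discord two-spin marginal. So would every member, since such mixtures are dense and the zero-discord states form a closed set. This contradicts the hypothesis.

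Hence there is a $Z$ with $\det X<0$ for which $C=-i[Z_{12},P\otimes\mathbb 1]\ne0$, where $P$ projects onto the positive eigenvector of $X$. Both partial traces of $C$ vanish, so $C=\sum_{jk}c_{jk}\sigma_j\otimes\sigma_k$.

Consider

$$
\phi(t)={\rm Tr}[(u_1Pu_1^\dagger\otimes\mathbb 1)UZU^\dagger],\qquad\phi(0)={\rm Tr}\,X_+ .
$$

Only the hopping term contributes to its derivative. We find $\phi'(0)=2V(c'_{xx}+c'_{yy})$, where $c'$ is the matrix $c$ after the two local rotations. These can be chosen so that $\phi'(0)=2|V|(s_1+s_2)>0$, with $s_1$ and $s_2$ the two largest singular values of $c$.

A positive trace-preserving map cannot predict a value of $\phi$ above ${\rm Tr}\,X_+$. Since $Z$ is a fixed finite combination of members of $\mathcal F$, the claim follows. ∎

Two classes of states considered in Ref. [3] can now be reassessed.

The first consists of the entangled states $\alpha_0|01\rangle+\alpha_1|10\rangle$ with real amplitudes. For these, Ref. [3] obtains a CP map by fitting one input at a time. Put

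$$
\Delta=\epsilon-\varepsilon_{k_0},\qquad\Omega^2=\Delta^2+4V^2,\qquad w(t)=\frac{4V^2}{\Omega^2}\sin^2\frac{\Omega t}2 .
$$

Equation (1) acts as a rotation in the one-particle sector, and it gives

$$
\langle\sigma_z^1(t)\rangle=(1-2w)(\alpha_0^2-\alpha_1^2)+\frac{2\Delta}{V}\,w\,\alpha_0\alpha_1 .
$$

The initial marginal of $(|01\rangle+|10\rangle)/\sqrt2$ is the average of those of $|01\rangle$ and $|10\rangle$. Its final polarization differs from their average by $\Delta w/V$. Every linear map therefore errs on one of these three states by at least $|\Delta|w/(4|V|)$ in trace distance. For $\epsilon=-8$, $\varepsilon_{k_0}=-2$ and $V=4$, this bound is $0.24\sin^25t$.

The second class consists of product states in which the impurity has a transverse Bloch component. If the other spins start in a fixed state, this family is Markov, and a channel reproduces its evolution exactly. The negative eigenvalues reported in Ref. [3] for this case belong to the particular linear extension chosen there. They do not rule out a CP description.

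## IV. Conclusions

We have determined the form that preparation errors must take if a simulator of fixed size is to have CP reduced dynamics. Short times already force Eq. (6). The resulting conditions are necessary and sufficient in three settings: all tomographically complete families, all pairs of qubit preparations, and all families that leave one level of the system or environment empty.

The last setting includes the spin bath of Ref. [3]. There, the admissible families are exactly single states, products with a fixed environment state, and mixtures $\sum_jp_j|u_j\rangle\langle u_j|\otimes\omega_j$ with a fixed orthonormal basis and fixed states $\omega_j$.

One question remains open. For other incomplete families, such as qubit preparations whose Bloch vectors span a plane and whose environment has no empty level, we have not found the exact range of admissible terms $Y_k$. Result 3 fixes their form, and Result 4 bounds the resulting departure from the Markov condition. That departure is exponentially small for a large polarized bath, but it need not vanish for the few, highly mixed spins of a liquid-state NMR device.
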